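\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{A conductor-free bound for sets of distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Oo$ be an order in an algebraic number field of degree $n$. Its catenary degree and its
set of distances are known to be finite, but the available bounds grow with the conductor. We show
that both are bounded by $12\,n\,\mathsf D(\Pic(\Oo))$, where $\mathsf D$ is the Davenport constant.
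The same bound holds for all noetherian weakly Krull domains with finite class group, with a local
invariant in place of the degree, and in this form it is best possible up to the constant.
Consequently, in each fixed degree, the sets of distances of a family of orders are bounded if and
only if their class numbers are bounded, and the realization theorem for sets of distances of
Krull monoids has no analogue for these orders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Factorization theory measures the failure of unique factorization by invariants such as sets of
lengths, sets of distances, and catenary degrees. One wants to know which algebraic data of a ring
control these invariants, and one tests the answer by constructing rings in which they take
prescribed values. For a ring of integers the controlling datum is the class group.
For a non-maximal order there are two candidates, the Picard group and the conductor.

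This paper deals with the set of distances $\Delta(H)$ and the catenary degree $\mathsf c(H)$ of
an atomic monoid or domain $H$. The former collects the differences between consecutive
factorization lengths of elements of $H$. The latter is the least $N$ such that any two
factorizations of an element can be transformed into each other by steps which exchange at most $N$
atoms for at most $N$ atoms. If $\Delta(H)\neq\emptyset$, then
$\min\Delta(H)=\gcd\Delta(H)$ and $2+\sup\Delta(H)\le\mathsf c(H)$.
Geroldinger and Schmid \cite{GS} proved that every finite nonempty set $\Delta\subset\N$ with
$\min\Delta=\gcd\Delta$ is the set of distances of a Dedekind domain. Rings of integers are far more
restricted: if $G$ is the class group, then the set of distances is an interval \cite{GY}, and the
catenary degree is at most the Davenport constant $\mathsf D(G)$ (see \cite{GGS}, and \cite{GLY}
for recent work on precise values).

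Much less is known for non-maximal orders. Both invariants are finite, but the proof passes through
finitely primary monoids and gives bounds that grow with the conductor
\cite[Theorems 3.1.5 and 3.7.1]{GHK}. Finiteness is also known for all one-dimensional local
noetherian domains \cite{Ha,GR}. To our knowledge, bounds not involving the conductor have been
available only for orders with half-factorial or seminormal localizations \cite{Ph,GKR,GZ}, and for
quadratic orders, whose monoids of ideals have catenary degree at most $4$ by a theorem of Brantner,
Geroldinger, and Reinhart \cite{BGR}. We show that such a bound exists for all orders.

Let $R$ be a noetherian weakly Krull domain (for example, any one-dimensional noetherian domain). We
denote by $\lambda(R)$ the least $n\in\N$ such that, for every prime ideal $\p$ of height one,
\[
\p^nR_\p\subset xR_\p\quad\text{for some }x\in\p R_\p ,
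\]
and we set $\lambda(R)=\infty$ if there is no such $n$. Thus $\lambda(R)$ is the supremum of the
generalized Loewy lengths \cite{Di} of the rings $R_\p$. We have $\lambda(R)=1$ for Krull domains,
and $\lambda(\Oo)\le n$ for every order $\Oo$ in a number field of degree $n$.

\begin{theorem}\label{thm1}
Let $R$ be a noetherian weakly Krull domain with $\lambda(R)\le n<\infty$.
\begin{enumerate}
\item $\mathsf c(R_\p)\le 3n+1$ for every prime ideal $\p$ of height one.
\item If the class group $G$ of $R$ is finite, then
\[
\mathsf c(R)\le 12\,n\,\mathsf D(G)\qquad\text{and}\qquad
\Delta(R)\subset[1,\,12\,n\,\mathsf D(G)-2].
\]
\end{enumerate}
\end{theorem}

The conductor of $R$ may be zero, and infinitely many of the rings $R_\p$ may be singular. The
theorem depends on the addition of the ring. Indeed, in the numerical monoid generated by $2$ and
$2k+1$, any sum of two nonzero elements is divisible by the atom $2$, and yet $2k-1$ is a distance.
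In contrast, all the rings $K[[t^2,t^{2k+1}]]$ have catenary degree at most $7$.

For orders we obtain the following consequences. We write $\mathcal I^*(\Oo)$ for the monoid of
invertible ideals of $\Oo$.

\begin{corollary}\label{cor}
Let $n\in\N$, and consider orders $\Oo$ in number fields of degree at most $n$.
\begin{enumerate}
\item $\mathsf c(\mathcal I^*(\Oo))\le 3n+1$ and $\mathsf c(\Oo)\le 12\,n\,\mathsf D(\Pic(\Oo))$.
\item In any family of such orders, the sets $\Delta(\Oo)$ have a common upper bound if and only if
the class numbers $|\Pic(\Oo)|$ do.
\item If $t$ is the least positive integer not in $\Delta(\Oo)$, then
$\Delta(\Oo)\subset[1,\,24\,n\,(t+1)^2]$.
\end{enumerate}
\end{corollary}

In particular, in each degree only finitely many of the sets $\{d\}$ and $\{1,d\}$ are sets of
distances of orders, whereas all of them occur for Dedekind domains. Nothing similar holds for the
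elasticity: the orders $\Z[5^k(1+\sqrt5)/2]$ all have trivial Picard group, while their elasticities
tend to infinity. Our second theorem shows that the bounds of Theorem \ref{thm1} have the right
order of magnitude.

\begin{theorem}\label{thm2}\leavevmode
\begin{enumerate}
\item For every $n\ge2$ there is an order $\Oo$ in a number field of degree $n$ and an ideal in
$\mathcal I^*(\Oo)$ whose set of lengths is $\{k\ge2\colon k\mid n\}$.
\item For all $n\ge3$ and $s\ge1$ there is a one-dimensional noetherian domain $R$ with
$\lambda(R)\le n+1$ and $\Pic(R)\cong C_3^s$ which has an element with set of lengths $\{2,sn+1\}$.
\end{enumerate}
\end{theorem}

For composite $n$, the first part gives a distance of size at least $n/2$. Since
$\mathsf D(C_3^s)=2s+1$, the second part shows that the product $n\,\mathsf D(G)$ cannot be replaced
by anything of smaller order. We do not determine the best constants. Neither do we decide which sets
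are sets of distances of orders when the degree is allowed to grow (see \cite{Re} for the quadratic
case).

Section \ref{sec2} fixes notation and collects the standard facts that we use. All proofs are in
Section \ref{sec3}.

\section{Background on weakly Krull domains and factorizations}\label{sec2}

For integers $a,b$ we put $[a,b]=\{x\in\Z\colon a\le x\le b\}$. Monoids are commutative and
cancellative, and our terminology is that of \cite{GHK}. Let $H$ be a reduced atomic monoid with
quotient group $\mathsf q(H)$. A factorization of $a\in H$ is a formal product $z$ of atoms with value
$a$. Its length $|z|$ is the number of factors, and $\mathsf L(a)$ is the set of all these lengths.
The distance between two factorizations is the larger of their lengths after common atoms have been
cancelled. Two factorizations of $a$ are \emph{$N$-connected} if they are joined by a chain of
factorizations of $a$ with successive distances at most $N$. The catenary degree $\mathsf c(H)$ is the
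least $N$ such that any two factorizations of any element are $N$-connected. The invariants of a
domain $R$ are those of the monoid $R^\bullet/R^\times$, where $R^\bullet=R\setminus\{0\}$.

\subsection*{Weakly Krull domains}
A noetherian domain $R$ is \emph{weakly Krull} if $R=\bigcap_\p R_\p$, where $\p$ runs through the
prime ideals of height one. In this case we set
\[
H=R^\bullet/R^\times\ \subset\ D=\coprod_\p R_\p^\bullet/R_\p^\times
\qquad\text{and}\qquad G=\mathsf q(D)/\mathsf q(H).
\]
Then $H=D\cap\mathsf q(H)$, so that elements of $H$ divide each other in $H$ as soon as they do so in
$D$. We call $G$ the class group of $R$. If $\dim R=1$, then $D\cong\mathcal I^*(R)$ and
$G\cong\Pic(R)$; in general one obtains the $v$-invertible $v$-ideals and the $v$-class group
\cite[Section 5]{GKR}.

Suppose that $G$ is finite and let $d=\mathsf D(G)$. By the definition of the Davenport constant,
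any $d$ elements of $\mathsf q(D)$ have a nonempty subproduct in $\mathsf q(H)$. This has two
consequences.
\begin{itemize}
\item[(D1)] From any finite family in $\mathsf q(D)$ one can delete at most $d-1$ members so that the
product of the remaining ones lies in $\mathsf q(H)$.
\item[(D2)] An atom of $H$ is not a product of more than $d$ nonunits of $D$.
\end{itemize}

\subsection*{Completions}
Let $S$ be a one-dimensional local noetherian domain, $x\in S$ a nonzero nonunit, and $T$ the
completion of $S$. Then $x$ is not a zero-divisor in $T$, and $Q=T[1/x]$ is an artinian ring. With
$T^\bullet=T\cap Q^\times$ we have
\begin{equation}\label{eq:compl}
S^\bullet/S^\times\cong T^\bullet/T^\times .
\end{equation}
Indeed, the natural map reflects divisibility by faithful flatness. If $a\in T^\bullet$ divides
$x^j$, then every $b\in S$ with $b-a\in x^{j+1}T$ is associated to $a$, so the map is onto.

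For $y\in Q$ let $\nu(y)=\sup\{j\in\Z\colon y\in x^jT\}$, which is finite if $y\ne0$. Then
$\nu(x^jy)=j+\nu(y)$ and $\nu(yy')\ge\nu(y)+\nu(y')$. Moreover, $\nu(y+y')=\nu(y)$ whenever
$\nu(y)<\nu(y')$.

\subsection*{Hensel's Lemma}
For Theorem \ref{thm2} we need the following graded form. Consider a ring which is complete and
separated for a multiplicative filtration, and an element $w$ whose initial form is a product
$\gamma_1\gamma_2$ of homogeneous elements. Suppose that the ideal $(\gamma_1,\gamma_2)$ of the
associated graded ring contains all homogeneous elements of degree greater than
$\deg\gamma_1+\deg\gamma_2$. Then $w=w_1w_2$, where $w_i$ has initial form $\gamma_i$. To see this,
start with arbitrary lifts of $\gamma_1,\gamma_2$ and remove the error one degree at a time.

\section{Proof of the Main Results}\label{sec3}

The addition of the ring enters through the next lemma. Its first part limits the power of $x$ that
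can be created by multiplying two elements. Its second part shows that every even power of $x$ within
this limit splits into two factors which are hardly divisible by $x$, and that this can be done in
many ways.

\begin{lemma}\label{key}
Let $S$, $x$, $T$, $Q$, and $\nu$ be as in Section \ref{sec2}. There is an
$M\in\N_0\cup\{\infty\}$ with the following properties.
\begin{enumerate}
\item $\nu(ab)\le\nu(a)+\nu(b)+2M+1$ for all $a,b\in T^\bullet$.
\item For every $m\in\N$ with $m\le M$ there are $\eta_1,\dots,\eta_{m-1}\in Q^\times$ such that, for
every $I\subset[1,m-1]$, the product $\eta_I=\prod_{i\in I}\eta_i$ satisfies
\[
0\le\nu(x^m\eta_I^{\pm1})\le m-|I| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (2) say that $-m\le\nu(\eta_I^{\pm1})\le-|I|$, and they hold for $I=\emptyset$.
We begin with a general construction. Let $B$ be a ring between $T$ and $Q$ which is a finite
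$T$-module, and let $-c$ be the least value of $\nu$ on $B$, attained at $y\in B$. Since $x$ lies in
the Jacobson radical of $B$, the elements
\[
\eta_i=1+x^{c-i}y\qquad(i\in[1,c-1])
\]
are units of $B$. If $\emptyset\ne I\subset[1,c-1]$ and $i=\max I$, then
\[
\eta_I^{\pm1}\in\pm x^{c-i}y+\bigl(1+x^{c-i+1}B\bigr).
\]
The first summand has value $-i$, and $\nu\ge1-i$ on the set in parentheses. Hence
$\nu(\eta_I^{\pm1})=-i\le-|I|$. This proves (2) for all $m\le c$. Now we distinguish three cases.

\smallskip\noindent
CASE 1: $Q$ is a field.

Then $T$ is a complete local domain, so its integral closure $B$ is a discrete valuation domain and a
finite $T$-module. We take $M=c$, and it remains to prove (1). We may assume that $\nu(a)=\nu(b)=0$.
Since $x^{c+1}B\subset xT$, we have $a\notin x^{c+1}B$. Therefore $x^{c+1}\in aB$, and
$x^{2c+1}\in ax^cB\subset aT$. It follows that $\nu(ab)\le\nu(x^{2c+1}b)=2c+1$.

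\smallskip\noindent
CASE 2: $Q$ is not reduced.

We take $M=\infty$. Choose $y\in Q\setminus\{0\}$ with $y^2=0$. Given $m$, multiply $y$ by a power of
$x$ so that $\nu(y)=-m$, and apply the construction to $B=T+Ty$.

\smallskip\noindent
CASE 3: $Q$ is reduced but not a field.

Again we take $M=\infty$. There is an idempotent $e\in Q\setminus\{0,1\}$, and $e\notin T$ because $T$
is local. For $B=T+Te$ we have $c\ge1$ and $\nu(e)=\nu(1-e)=-c$. It remains to consider $m>c$. Keep
$\eta_1,\dots,\eta_{c-1}\in1+xB$ from the construction, and put
\[
\eta_c=\dots=\eta_{m-1}=xe+x^{-1}(1-e).
\]
The sets $I\subset[1,c-1]$ have been dealt with. If $I$ has exactly $k\ge1$ elements in $[c,m-1]$,
then
\[
x^k\eta_I\in 1-e+xB\qquad\text{and}\qquad x^k\eta_I^{-1}\in e+xB .
\]
Since $\nu\ge1-c$ on $xB$, we obtain $\nu(\eta_I^{\pm1})=-c-k$. This is as required, because
$|I|<c+k\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
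For every prime ideal $\p$ of height one we choose an atom $x_\p$ of $R_\p$ with
$\p^nR_\p\subset x_\p R_\p$. This is possible because the inclusion persists when $x_\p$ is replaced
by a nonunit divisor. Let $\nu_\p$ and $M_\p$ be the function and the constant attached to
$(R_\p,x_\p)$. We apply Lemma \ref{key} to $R_\p^\bullet/R_\p^\times$ and its quotient group by means
of \eqref{eq:compl}. A product of $jn$ nonunits of $R_\p$ is divisible by $x_\p^j$, and hence
\begin{equation}\label{eq:loc}
\max\mathsf L(a)\le n\,\nu_\p(a)+n-1\qquad\text{for all }a\in R_\p^\bullet .
\end{equation}

\medskip
1. We omit the index $\p$ and show, by induction on $\nu(a)$, that any two factorizations of
$a\in R_\p^\bullet$ are $(3n+1)$-connected. For $\nu(a)=0$ this follows from \eqref{eq:loc}. Let
$\nu(a)\ge1$. By the induction hypothesis for $a/x$, all factorizations of $a$ containing $x$ are
$(3n+1)$-connected. So it suffices to show that a factorization $z$ of $a$ not containing $x$ is
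within distance $3n+1$ of one that does.

Let $w_1\cdots w_k$ be a shortest subproduct of $z$ which is divisible by $x$. Then $k\le n$ and
$\nu(w_1\cdots w_{k-1})=\nu(w_k)=0$. By Lemma \ref{key}.1 we have
\[
w_1\cdots w_k=x^{2m+r}b\quad\text{with}\quad r\in\{1,2\},\quad 0\le m\le M,\quad \nu(b)=0 .
\]
Put $\eta=\eta_1\cdots\eta_{m-1}$ as in Lemma \ref{key}.2 (and $\eta=1$ if $m=0$). Then
$\nu(x^m\eta^{\pm1})\in\{0,1\}$. Splitting off $x$ if possible and using \eqref{eq:loc}, we see that
each of the two elements $x^m\eta^{\pm1}$ has a factorization of length at most $n$. Thus
\[
w_1\cdots w_k=x^r\,(x^m\eta)\,(x^m\eta^{-1})\,b
\]
has a factorization which contains $x$ and has length at most $2+2n+(n-1)=3n+1$. Substituting it
into $z$ completes the induction.

\medskip
2. Let $H\subset D$ be as in Section \ref{sec2}, $d=\mathsf D(G)$, and $N=12nd$. For
$a=(a_\p)_\p\in D$ we set
\[
\supp(a)=\{\p\colon a_\p\ne1\},\qquad \nu_\p(a)=\nu_\p(a_\p),\qquad \nu(a)=\sum_\p\nu_\p(a).
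\]
We view each $x_\p$ as an element of $D$, and we call a product of such elements a \emph{monomial}.
Every factorization in $H$ can be refined to a factorization in $D$, so \eqref{eq:loc} yields
\begin{equation}\label{eq:glob}
\max\mathsf L_H(a)\le n\bigl(\nu(a)+|\supp(a)|\bigr)\qquad\text{for all }a\in H .
\end{equation}

We prove by induction on $\max\mathsf L_H(a)$ that any two factorizations of $a\in H$ are
$N$-connected. This is clear if all of them have length at most $N$. So we fix a factorization $z_0$
of $a$ with $|z_0|>N$, and we show that every factorization of $a$ is $N$-connected to $z_0$. By the
induction hypothesis, two factorizations of $a$ with a common atom are $N$-connected.

By a \emph{piece} we mean either one of the elements $x_\p$, or a component $a_\p\ne1$ of $a$ with
$\nu_\p(a)=0$. An atom of $H$ is called \emph{light} if it divides an element $b\in H$ which divides
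$a$ and is a product of at most $d$ pieces. We establish three assertions.

\begin{enumerate}
\item[{\bf A1.}] Every factorization of $a$ containing a light atom is $N$-connected to $z_0$.
\item[{\bf A2.}] Let $a=uv$, where $u$ is an atom of $H$ and $v\in H$ is not divisible by a light
atom. Then $\nu(v)\le d-1$ and $|\supp(a)|\le 2d-1$.
\item[{\bf A3.}] Under the assumptions of {\bf A2}, the element $a$ has a factorization of length at
most $N$ which contains a light atom.
\end{enumerate}

These assertions complete the induction. Indeed, let $z$ be a factorization of $a$, let $u$ be one of
its atoms, and put $v=a/u$. If $v$ is divisible by a light atom $w$, then some factorization of $a$
contains both $u$ and $w$, and $z$ is $N$-connected to $z_0$ by {\bf A1}. Otherwise {\bf A2} and
\eqref{eq:glob} give $|z|\le1+n(3d-2)\le N$. Hence $z$ is within distance $N$ of the factorization
provided by {\bf A3}, and again {\bf A1} applies.

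\medskip\noindent
\emph{Proof of} {\bf A1}. Let $w$ be a light atom, and let $b$ be as in the definition. For each
$\p\in\supp(b)$ we select some atoms of $z_0$ having $\p$ in their support. If $b_\p=x_\p^j$, we select
$jn$ of them, or all of them if there are fewer. If $b_\p=a_\p$ and $\nu_\p(a)=0$, we select all of
them; by \eqref{eq:loc} there are fewer than $n$. Altogether at most $nd$ atoms are selected, and
their product is divisible by $b$, hence by $w$. We replace them by a factorization containing $w$.
Since $|z_0|>nd$, the result has an atom in common with $z_0$, and it has the atom $w$ in common with
every factorization containing $w$.

\medskip\noindent
\emph{Proof of} {\bf A2}. Consider the family of pieces which consists of $\nu_\p(v)$ copies of $x_\p$
for every $\p$, and of the components $a_\p$ with $\p\in\supp(a)\setminus\supp(u)$ and $\nu_\p(a)=0$.
Its product divides $v$. If it had $d$ or more members, then a nonempty product of at most $d$ of them
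would lie in $H$, and $v$ would be divisible by a light atom. So it has at most $d-1$ members. In
particular, $\nu(v)\le d-1$. For $\p\in\supp(a)\setminus\supp(u)$ we have $v_\p=a_\p\neq1$, so each
such $\p$ contributes a member to the family. Since $|\supp(u)|\le d$ by (D2), we get
$|\supp(a)|\le2d-1$.

\medskip\noindent
\emph{Proof of} {\bf A3}. Let $P$ be the set of all $\p$ for which $u_\p$ is not of the form $x_\p^j$
with $j\in\N_0$. Then $u$ is a product of $\nu(u)+|P|$ nonunits of $D$, and (D2) gives
$\nu(u)+|P|\le d$. The number
\[
o_\p=\nu_\p(a)-\nu_\p(u)-\nu_\p(v)
\]
vanishes for $\p\notin P$, and $0\le o_\p\le2M_\p+1$ for $\p\in P$ by Lemma \ref{key}.1. The monomial
$X_0=\prod_{\p\in P}x_\p^{\lfloor o_\p/2\rfloor}$ satisfies $X_0^2\mid a$ and
\begin{equation}\label{eq:X0}
\nu(a)-2\nu(X_0)\le\nu(u)+\nu(v)+|P|\le2d-1 .
\end{equation}

Since $|z_0|>12nd$, it follows from \eqref{eq:glob} and {\bf A2} that $\nu(a)\ge d$. Among the
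monomials $X\in H$ with $X\mid X_0$ and $\nu(a)-2\nu(X)\ge d$ (such as $X=1$), we choose one for which
$\nu(X)$ is maximal, and we put $r=a/X^2\in H$. We claim that
\[
d\le\nu(r)<4d .
\]
The lower bound holds by the choice of $X$. If $\nu(X_0/X)\le d-1$, the upper bound follows from
\eqref{eq:X0}. Otherwise $X_0/X$ is divisible by a monomial $b\in H$ with $1\le\nu(b)\le d$, and the
maximality of $X$ gives $\nu(r)<d+2\nu(b)\le3d$. This proves the claim. Because $\nu(r)\ge d$, the
element $r$ is divisible by a monomial $b'\in H$ with $1\le\nu(b')\le d$, hence by a light atom. By
\eqref{eq:glob}, all factorizations of $r$ have length at most $6nd$.

It remains to find a short factorization of $X^2$ in $H$. Write $X=\prod_{\p\in P'}x_\p^{m_\p}$ with
$P'\subset P$ and $1\le m_\p\le M_\p$. Lemma \ref{key}.2 provides elements
$\eta_{\p,i}\in\mathsf q(D)$, supported at $\p$, for $\p\in P'$ and $i\in[1,m_\p-1]$. By (D1) we can
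delete at most $d-1$ of them so that the product $\eta$ of the others lies in $\mathsf q(H)$. If
$k_\p$ is the number of elements deleted at $\p$, then the lemma shows that
\[
0\le\nu_\p(X\eta^{\pm1})\le1+k_\p\qquad\text{for all }\p\in P'.
\]
Hence $X\eta$ and $X\eta^{-1}$ lie in $D\cap\mathsf q(H)=H$. Their supports are contained in $P$, and
$\nu(X\eta^{\pm1})\le|P|+d-1<2d$. By \eqref{eq:glob}, all their factorizations have length at most
$3nd$. Therefore
\[
a=(X\eta)\,(X\eta^{-1})\,r
\]
has a factorization which contains a light atom and has length at most $3nd+3nd+6nd=N$.

\medskip
We have shown that $\mathsf c(R)\le N$. The statement on $\Delta(R)$ follows, since
$2+\delta\le\mathsf c(R)$ for all $\delta\in\Delta(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
1. Let $\p$ be a maximal ideal of $\Oo$, lying over the prime number $p$. Since
$|\Oo/p\Oo|\le p^n$, the ring $\Oo_\p/p\Oo_\p$ has length at most $n$. Thus
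$\p^n\Oo_\p\subset p\Oo_\p$, and $\lambda(\Oo)\le n$. Now Theorem \ref{thm1} applies. For the first
inequality, note that the catenary degree of a coproduct is the supremum of the catenary degrees of
its factors.

\smallskip
2. and 3. Let $G=\Pic(\Oo)$. If $|G|\le2$, then $\mathsf D(G)\le2$, and (3) follows from (1). Suppose
that $|G|\ge3$, say $G\cong C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_1\mid\dots\mid n_r$, and set
\[
m=\max\Bigl\{n_r,\ 1+\sum_{i=1}^r\lfloor n_i/2\rfloor\Bigr\}.
\]
Every class in $G$ contains an invertible prime ideal \cite[Corollary 2.11.16]{GHK}. Choosing one in
each class, we obtain a divisor-closed submonoid of $\Oo^\bullet/\Oo^\times$ which is isomorphic to
the monoid $\mathcal B(G)$ of zero-sum sequences over $G$. The set $\Delta(\mathcal B(G))$ is an
interval with minimum $1$ by \cite{GY}, and its maximum is at least $m-2$ by
\cite[Lemma 3.2 and Proposition 4.1]{GGS}. Hence
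\[
[1,m-2]\subset\Delta(\Oo).
\]
Only finitely many groups have a given value of $m$. Together with (1), this proves (2).

Furthermore, $m\le t+1$. By \cite[Theorem 5.5.5]{GHK} we have
$\mathsf D(G)\le n_r(1+\log(|G|/n_r))$. Since $\log n_i\le2\lfloor n_i/2\rfloor$, it follows that
$\mathsf D(G)\le2m^2\le2(t+1)^2$, and (3) follows from (1).
\end{proof}

In both parts of Theorem \ref{thm2} we start with two polynomials that have very different numbers of
irreducible factors, and we construct a local ring in which they become equal. The forms in the
first part are those underlying R\'edei's rational functions. The passage to a global domain in the
second part is modelled on the Dedekind domains of Eakin and Heinzer \cite{EH}.

\begin{proof}[Proof of Theorem \ref{thm2}]
1. Choose a prime $p\equiv-1\pmod n$ and an element $\omega\in\F_{p^2}\setminus\F_p$. The forms
\[
\alpha(Y-\omega X)^n+\alpha^p(Y-\omega^pX)^n\qquad(\alpha\in\F_{p^2})
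\]
make up a two-dimensional $\F_p$-subspace $W$ of $\F_p[X,Y]$. Let $\alpha\ne0$. In the coordinate
$\xi=(Y-\omega X)/(Y-\omega^pX)$ on the projective line, the zeros of this form are the $n$ distinct
solutions of $\xi^n=\zeta$, where $\zeta=-\alpha^{p-1}$. As $\alpha$ varies, $\zeta$ runs through all
$(p+1)$th roots of unity. The Frobenius map acts on the zeros by
$\xi\mapsto\xi^{-p}=\xi\,\zeta^{-(p+1)/n}$. Hence every nonzero form in $W$ is a product of $k$
pairwise coprime irreducible forms of degree $n/k$ for some divisor $k$ of $n$, and every divisor
occurs.

Let $F,P\in W$ be forms with $k=1$ and $k=n$, respectively, where $F$ is monic in $Y$. Lift $F(1,Y)$
to a monic polynomial $f\in\Z[Y]$. It is irreducible, and for a root $\theta$ of $f$ we put
$\Oo=\Z[p\theta]$. The completion of $\Oo$ at the ideal $(p,p\theta)$ is $T=\Z_p[[Y]]/(f^*)$, where
$f^*=p^nf(Y/p)$. The associated graded ring of $\Z_p[[Y]]$ is $\F_p[X,Y]$, where $X$ is the initial
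form of $p$, and the initial form of $f^*$ is $F$. So the associated graded ring of $T$ is the domain
$\F_p[X,Y]/(F)$. In particular, initial forms in $T$ are multiplicative, and those of degree less
than $n$ may be regarded as elements of $\F_p[X,Y]$.

Let $g\in\Z_p[[Y]]$ have initial form $P$, and let $a$ be its image in $T$. Two coprime binary forms
of degrees $i$ and $i'$ generate all forms of degree at least $i+i'-1$, so Hensel's Lemma applies to
them. For $\mu\in\Z$ it shows that $g+\mu f^*$ factors in the same way as its initial form
$P+\mu F$. If this form has $k\ge2$ irreducible factors, then the resulting $k$ factors of $a$ are
atoms of $T$, since their initial forms are irreducible of degree less than $n$. Thus $\mathsf L(a)$
contains every divisor $k\ge2$ of $n$.

Conversely, let $a=w_1\cdots w_k$ with atoms $w_i$. Then $k\ge2$, because $a$ is not an atom. The
product of the initial forms of the $w_i$ equals $P+\mu F$ for some $\mu\in\F_p$, and so it is
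squarefree. By Hensel's Lemma each of these initial forms is irreducible, whence $k\mid n$. By
\eqref{eq:compl}, the element $a$ corresponds to an invertible ideal of $\Oo$ with the same set of
lengths.

\medskip
2. We proceed in three steps.

\smallskip\noindent
STEP 1: The local ring.

Let $E=\F_q$, where $q$ is a power of $4$ with $q-1>9n$, and let $\chi\colon E^\times\to C_3$ be an
epimorphism. Let $g\in E[Z]$ be the minimal polynomial of a generator of $\F_{q^{n-1}}^\times$. Then
$g$ is irreducible of degree $n-1\ge2$, and $\chi(g(0))\ne0$. For distinct
$a_1,\dots,a_n\in\ker\chi$ we set
\[
P=\prod_{i=1}^n(Z+a_i),\qquad \gamma=P(0)/g(0),\qquad F=P+\gamma g .
\]
Then $F$ is monic of degree $n$, it is coprime to $P$, and $F(0)=0$. We may choose $a_n$ so that $F$
is squarefree. Indeed, for fixed $a_1,\dots,a_{n-1}$ the discriminant of $F$ is a polynomial in $a_n$
of degree at most $2n-2$ which does not vanish at $a_n=0$, and $|\ker\chi|>3n$. We put
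$\varepsilon=\chi(\gamma)=-\chi(g(0))\ne0$.

Let $A=E[Z]/(F)$, and denote residue classes by bars. For $j\in\N_0$ let $V_j$ be the set of all
polynomials in $E[Z]$ of degree at most $j$ whose coefficient of $Z^j$ lies in $\F_2$. Then
$V_iV_j\subset V_{i+j}$, and $\overline{V_j}=A$ for $j\ge n$. Hence
\[
T=\Bigl\{\sum_{j\ge0}\overline{v_j}\,t^j\colon v_j\in V_j\Bigr\}\subset A[[t]]
\]
is a complete local ring, finite over $\F_2[[t]]$, with $T[1/t]=Q:=A((t))$. Its maximal ideal
$\mathfrak n=T\cap tA[[t]]$ satisfies $T^\times=1+\mathfrak n$ and $\mathfrak n^{n+1}\subset tT$. We
define an epimorphism $\phi\colon Q^\times\to C_3$ by substituting $Z=0$ and applying $\chi$ to the
lowest coefficient of the resulting series in $E((t))$. It vanishes on $T^\times$ and on
$\F_2((t))^\times$.

We determine the divisors of $a=\overline P\,t^n\in T^\bullet$. Let $a=ww'$ with nonunits $w,w'$, and
let $\overline v\,t^j$ and $\overline{v'}\,t^{j'}$ be their lowest terms, where $v\in V_j$ and
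$v'\in V_{j'}$. Clearly $j+j'\le n$. Equality holds, because a nonzero polynomial of degree less than
$n$ is nonzero in $A$. Thus $vv'\in V_n$ is congruent to $P$ modulo $F$, which forces
$vv'\in\{P,\,P+F\}=\{P,\,\gamma g\}$. Comparing degrees, we find that every divisor $w$ of $a$ is of
one of two types.
\begin{itemize}
\item[(I)] The lowest term of $w$ is $\prod_{i\in I}\overline{(Z+a_i)}\,t^{|I|}$ for some
$I\subset[1,n]$. Then $\phi(w)=0$.
\item[(II)] The lowest term of $w$ is $\gamma t$ or $\overline g\,t^{n-1}$. Then
$\phi(w)=\varepsilon$ or $\phi(w)=-\varepsilon$, respectively.
\end{itemize}
Divisors of the second type exist, since $a=(\gamma t)(\overline g\,t^{n-1})$. If $v$ and $v'$ are
coprime monic polynomials of degrees $j,j'\geq1$, then $vV_{j'+k}+v'V_{j+k}=V_{j+j'+k}$ for all
$k\ge1$. To see this, write an element of the right side as $vh+v'h'$ with $\deg h'<j$. So Hensel's
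Lemma applies, and every divisor of type (I) with $I\neq\emptyset$ is a product of $|I|$ divisors of
type (I) with one-element index sets. These are atoms of $T^\bullet$.

\smallskip\noindent
STEP 2: The domain.

Let $L=\F_2(t)$ and $\widehat L=\F_2((t))$. The ring $Q^s$ is a finite product of finite separable
extensions of the infinite field $\widehat L$, so $Q^s=\widehat L[y]$ for some $y$. As $\widehat L$ is
uncountable, we may add an element of $\widehat L$ to $y$ so that all components of $y$ become
transcendental over $L$. Then $Y\mapsto y$ embeds the field $L(Y)$ into $Q^s$, and $L[Y]$ is dense in
$Q^s$.

Every nonempty open subset of $Q^s$ even contains an irreducible polynomial of $L[Y]$. Indeed, let $f$
be a polynomial in this set and let $k>\max\{\deg f,0\}$. By weak approximation in $L$, there is a
polynomial of degree $k$ which is $t$-adically close to $f$ and $(t+1)$-adically close to
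$Y^k+(t+1)$. It is irreducible by Eisenstein's criterion.

Let $\Phi=(\phi,\dots,\phi)\colon(Q^s)^\times\to C_3^s$. Let $B$ be the principal ideal domain
obtained from $L[Y]$ by inverting all irreducible polynomials in $\ker\Phi$. Then
$B^\times\subset\ker\Phi$. Since $(T^\times)^s$ is open, the previous paragraph shows that
$\ker\Phi=B^\times(T^\times)^s$, and that every nonzero element of $C_3^s$ is the image of a prime
element of $B$. We define
\[
R=B\cap T^s .
\]
Then $R[1/t]=B$, and by density $R/t^kR\cong(T/t^kT)^s$ for all $k$. Let $f\in R^\bullet$. By density
there is an $f'\in L[Y]$ with $b=ff'\in1+tR$, and then $t^kb\in fR$ for large $k$. The ring
\[
R/t^kbR\cong R/t^kR\times B/bB
\]
is artinian, and hence so is $R/fR$. Therefore $R$ is a one-dimensional noetherian domain. Its
localizations at the maximal ideals not containing $t$ are those of $B$. There are $s$ further
maximal ideals, and at each of them the completion is $T$. In particular, $\lambda(R)\le n+1$, and
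\[
D=B^\bullet/B^\times\times(T^\bullet/T^\times)^s .
\]
Define $\psi\colon\mathsf q(D)\to C_3^s$ as $-\Phi$ on the first factor and as $\Phi$ on the second.
This is an epimorphism which vanishes on $\mathsf q(H)$. Modulo $\mathsf q(H)$, any element of
$\ker\psi$ has trivial first component, and then it is the image of an element of $B^\times$, because
$\ker\Phi=B^\times(T^\times)^s$. Thus $\psi$ induces an isomorphism $\Pic(R)\cong C_3^s$.

\smallskip\noindent
STEP 3: The element.

Choose prime elements $\q,\q'$ of the first factor of $D$ with
$\psi(\q')=-\psi(\q)=(\varepsilon,\dots,\varepsilon)$, and consider
\[
c=\q\,\q'\cdot(a,\dots,a)\in H .
\]
Take a factorization of $c$ in $H$. Suppose first that $\q$ and $\q'$ divide the same atom. Then
$\phi$ vanishes on all $s$ singular components of all atoms, so these components are of type (I). By
STEP 1, every atom is either $\q\q'$ or a single divisor of type (I) with $|I|=1$. The factorization
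therefore has length $sn+1$.

Suppose next that $\q$ and $\q'$ divide different atoms $u$ and $u'$. Then every singular component
of $u$ has lowest term $\gamma t$, and every singular component of $u'$ has lowest term
$\overline g\,t^{n-1}$. Since $a\notin t^{n+1}A[[t]]$, no room is left for a further nonunit, and
$c=uu'$.

Both cases occur: the first because $\q\q'\in H$, and the second because
$\q\cdot(\gamma t,\dots,\gamma t)\in H$ divides $c$. Hence $\mathsf L(c)=\{2,sn+1\}$.
\end{proof}

\end{document}
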